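\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{defi}{Definition}

\title[]{Uniform Bounds and Global Regularity for Nernst-Planck-Navier-Stokes Systems with General Mixed Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study ions in an incompressible fluid in a bounded three dimensional domain, with a Robin condition for the electric potential. Each concentration is prescribed on its own, arbitrary, open portion of the boundary and is blocked on the rest. For two oppositely charged species we bound the concentrations independently of the fluid velocity, which gives global regularity for Stokes coupling. If exactly one species is blocked on the whole boundary, the bound does not grow in time and depends on the initial data only through the mass of that species. In this case we obtain a finite dimensional global attractor for Stokes coupling. For Navier-Stokes coupling we obtain global weak solutions with bounded concentrations, and global regularity at large viscosity. Global regularity for large data persists when further species are added, provided each is either dilute or close in valence and diffusivity to one of the first two.
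\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\mathbb{R}^3$ be a bounded connected open set with smooth boundary, filled by an incompressible fluid in which $m$ species of ions are dissolved. The concentrations $c_i\ge0$ and the electric potential $\Phi$ obey the \textit{Nernst-Planck} and Poisson equations
\begin{gather}
\pa_t c_i+u\cdot\na c_i=D_i\dv(\na c_i+z_ic_i\na\Phi),\quad i=1,\dots,m,\label{np}\\
-\epsilon\Delta\Phi=\rho=\sum_{i=1}^m z_ic_i.\label{pois}
\end{gather}
In the \textit{Nernst-Planck-Navier-Stokes} (NPNS) system the velocity $u$ and the pressure $p$ solve
\begin{equation}
\pa_t u+u\cdot\na u-\nu\Delta u+\na p=-K\rho\na\Phi,\quad \dv u=0.\label{nse}
\end{equation}
Deleting $u\cdot\na u$ gives the \textit{Nernst-Planck-Stokes} (NPS) system. The diffusivities $D_i$, the permittivity $\epsilon$, the viscosity $\nu$ and the coupling constant $K$ are positive numbers. The valences $z_i$ are nonzero real numbers.

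To each species we attach a relatively open set $\Gamma_i\subset\pa\Omega$, possibly empty, and a function $0\le\gamma_i\in C^\infty(\bar\Omega)$. The boundary is \textit{selective} for this species on $\Gamma_i$ and \textit{blocking} elsewhere:
\begin{equation}
c_i=\gamma_i\ \text{ on }\Gamma_i,\qquad \pa_nc_i+z_ic_i\pa_n\Phi=0\ \text{ on }\pa\Omega\setminus\Gamma_i.\label{bc}
\end{equation}
No regularity is asked of the edge of $\Gamma_i$. For the other unknowns we impose
\begin{equation}
u=0,\qquad \pa_n\Phi+\tau\Phi=\xi\qquad\text{on }\pa\Omega,\label{robin}
\end{equation}
where $\tau>0$ is a constant capacitance and the smooth function $\xi$ describes an applied voltage. Such conditions model ion-selective membranes, next to which a large voltage drives convective instabilities \cite{rz}. In general they admit no equilibrium, and the free energy need not decrease. We ask whether solutions stay regular, and whether the ions can accumulate without bound as $t\to\infty$.

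In two dimensions, global regularity is known for any number of species \cite{bfs,ci}. In three dimensions there are global weak solutions for blocking conditions \cite{bfpr,fs}, and global strong solutions near equilibrium \cite{near}. For large data, Constantin, Ignatova and Lee \cite{cil} treated Dirichlet conditions for the potential and for all concentrations, and Lee \cite{lee2} constructed a finite dimensional attractor for two species in that setting. For the semiconductor equations, which have no fluid and in which both carriers and the potential are prescribed on the same contacts, global existence goes back to Gajewski and Gr\"oger \cite{gg}, and absorbing sets and attractors to Fang and Ito \cite{fi}. Bounded solutions of an anisotropic model with two blocked species were recently constructed in \cite{cp}.

The closest work is that of Lee \cite{lee}. Its main result, \cite[Theorem 4]{lee}, concerns two species with $z_1>0>z_2$, $\Gamma_1=\pa\Omega$, $\Gamma_2=\emptyset$ and $\gamma_1$ a positive constant. It gives global strong solutions of NPS, and of NPNS provided $u\in L^4(0,T;H^1)$. The estimates allow $\|c_1\|_{L^1}$ to grow like $T$, $\|c_i\|_{L^2}$ like $\exp(CT^3)$, and $\|c_i\|_{H^1}$ like $\exp\exp\exp\exp(CT^3)$. It is noted there that no time independent bounds are available.

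Our main result is Theorem \ref{main} in Section \ref{two}. In the configuration of \cite{lee}, with $\gamma_1$ no longer constant, it states that
\begin{equation}
\|c_1(t)\|_{L^\infty}+\|c_2(t)\|_{L^\infty}\le C\big(1+\|c_2(0)\|_{L^1}\big)^{18}\big(1+t^{-3/2}\big),\label{intro}
\end{equation}
where $C$ does not depend on time, on the initial data, or on $u$, $\nu$ and $K$. A bound of the same kind holds for every nonempty $\Gamma_1$, however small. Global regularity for NPS, with a single exponential bound on the concentrations, holds for every pair $\Gamma_1,\Gamma_2$. For NPS, \eqref{intro} replaces the fourfold exponential by a constant and leads to a finite dimensional attractor (Theorem \ref{att}). For NPNS it gives global weak solutions with bounded concentrations, and global regularity at large viscosity, with no a priori hypothesis on the velocity.

Two difficulties have to be overcome.
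\begin{enumerate}
\item The mass of $c_1$ is not conserved. As in \cite{lee}, we test with an approximate indicator function of a superlevel set. We retain the self-repulsion of the cations, and we let the level decrease from infinity like $1/t$. The blocking part of the boundary works against the repulsion, but it cancels at most a fraction $1-\theta$ of it, because a fixed fraction $\theta$ of the electric flux of any positive charge leaves through $\Gamma_1$.
\item The blocking condition creates a cubic boundary term in the $L^2$ balance. In \cite{lee} it is handled by an entropy estimate and Gr\"onwall's inequality, which causes growth and uses that $\gamma_1$ is constant. We absorb it instead into the diffusion and the cubic dissipation of charge, using only the masses.
\end{enumerate}
The sign of the cubic term in the interior was used in \cite{cil,lee}. Truncating both densities at a common level is a classical device in semiconductor theory (see \cite{gg,fi}). All test functions in these estimates are functions of the concentrations alone, so the velocity never appears.

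To our knowledge, the existing large data regularity results in three dimensions require ions of the same sign to have the same valence and diffusivity \cite{cil,lee}. See \cite{ag} for small data in a related model and for a recent statement of the problem. In Section \ref{multi} we allow any number of further species that are either dilute, with arbitrary valences and diffusivities, or close in these parameters to one of two main species. In Section \ref{dir} we treat a Dirichlet condition for $\Phi$, a case raised in \cite{lee}, when the blocked species has small mass. These two results are perturbative, with thresholds that depend on the size of the data. We do not solve the large data problem for arbitrary species, nor the problem with a Dirichlet potential and large blocked mass. We also do not prove time independent bounds when $\Gamma_1$ and $\Gamma_2$ are both nonempty.

Section \ref{prelim} contains the local theory, and Section \ref{high} reduces regularity to an $L^2$ bound on the concentrations. Two auxiliary lemmas are proved in the appendices.

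\section{Preliminaries}\label{prelim}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $a^+=\max\{a,0\}$ and $a^-=(-a)^+$. Integrals with no domain indicated are over $\Omega$. Unless we say otherwise, $C$ and $\kappa$ are positive constants that depend only on $\Omega,\Gamma_i,\gamma_i,\xi,\tau,\epsilon,D_i,z_i$. In particular they do not depend on $u,\nu,K$ or the initial data. We use the standard inequalities
\begin{equation}
\|w\|_2\le C\|w\|_1^{2/5}\|w\|_{H^1}^{3/5},\quad \|w\|_3^2+\|w\|_{L^2(\pa\Omega)}^2\le C\|w\|_2\|w\|_{H^1},\quad \|w\|_{H^1}\le C(\|\na w\|_2+\|w\|_1).\label{gn}
\end{equation}

Let $\RR f$ be the solution $v$ of $-\Delta v=f$ with $\pa_nv+\tau v=0$ on $\pa\Omega$. The operator $\RR$ preserves nonnegativity and maps $L^r$ boundedly into $W^{2,r}$ for $1<r<\infty$ \cite{gr}. We have $\Phi=\Phi_0+\epsilon^{-1}\RR\rho$ with a fixed smooth harmonic function $\Phi_0$. Hence
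\begin{equation}
\|\na\Phi\|_6\le C\|\Phi\|_{H^2}\le C(1+\|\rho\|_2),\qquad \|\na\Phi\|_\infty\le C(1+\|\rho\|_\infty),\label{ell}
\end{equation}
and on $\pa\Omega$
\begin{equation}
-\pa_n\Phi=\frac\tau\epsilon\RR\rho-\pa_n\Phi_0.\label{dn}
\end{equation}

Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence free fields, with $\|u\|_V=\|\na u\|_2$. Let $A$ be the Stokes operator, with domain $\mathcal D(A)=H^2\cap V$ and first eigenvalue $\lambda_1$ \cite{cf}. We set
\[
X_i=\{\phi\in H^1(\Omega):\ \phi=0\text{ a.e. on }\Gamma_i\}.
\]
Even for the heat equation, $H^2$ regularity fails where the two conditions in \eqref{bc} meet. We therefore use the following class, and recover $H^2$ regularity in Section \ref{high} when they do not meet.

\begin{defi}
A regular solution of NPNS or NPS on $[0,T]$ is a triple $(c_i,\Phi,u)$ with
\begin{gather*}
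0\le c_i\in C([0,T];L^2),\quad c_i-\gamma_i\in L^2(0,T;X_i),\quad \pa_tc_i\in L^2(0,T;X_i'),\\
u\in C([0,T];V)\cap L^2(0,T;\mathcal D(A)),\qquad \Phi=\Phi_0+\epsilon^{-1}\RR\rho,
\end{gather*}
such that the fluid equation holds and, for a.e. $t$ and all $\phi\in X_i$,
\begin{equation}
\langle\pa_tc_i,\phi\rangle+\int(u\cdot\na c_i)\phi+D_i\int(\na c_i+z_ic_i\na\Phi)\cdot\na\phi=0.\label{weak}
\end{equation}
\end{defi}

If $\Gamma_i=\emptyset$, the choice $\phi=1$ shows that $\|c_i\|_1$ is conserved.

\begin{thm}\label{local}
For $0\le c_i(0)\in L^2$ and $u(0)\in V$, each of NPNS and NPS has a unique regular solution on a maximal interval $[0,T^*)$. It depends continuously on the initial data. If $T^*<\infty$, then $\sum_i\|c_i(t)\|_2+\|u(t)\|_V\to\infty$ as $t\to T^*$.
\end{thm}

\begin{proof}
Let $T\le 1$. Given $\bar c_i\in C_tL^2\cap L^2_tH^1$ and $\bar u\in C_tV\cap L^2_t\mathcal D(A)$, solve
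\[
\langle\pa_tc_i,\phi\rangle+D_i\int\na c_i\cdot\na\phi=\int\bar c_i(\bar u-D_iz_i\na\bar\Phi)\cdot\na\phi,\qquad c_i-\gamma_i\in L^2_tX_i,
\]
and the Stokes system with force $-K\bar\rho\na\bar\Phi-\bar u\cdot\na\bar u$ (without the last term for NPS). By linear $L^2$ theory, $(c_i,u)$ is bounded in the same spaces in terms of the data and the $L^2_tL^2$ norms of the products on the right. Each product has the form $ab$, where $a$ is $\bar u$ or $\na\bar\Phi$ and $b$ is $\bar c_i$ or $\na\bar u$. By \eqref{gn},
\[
\|ab\|_{L^2_tL^2}\le CT^{1/4}\|a\|_{L^\infty_tL^6}\|b\|_{L^\infty_tL^2}^{1/2}\|b\|_{L^2_tH^1}^{1/2}.
\]
The same estimate applies to differences. So the solution map is a contraction on a ball, for a time $T$ that depends on the initial data only through $\sum_i\|c_i(0)\|_2+\|u(0)\|_V$. This gives everything except nonnegativity. For that, test \eqref{weak} with $-c_i^-\in X_i$. By \eqref{gn} we get $\frac d{dt}\|c_i^-\|_2^2\le C(1+\|\na\Phi\|_6^4)\|c_i^-\|_2^2$, so $c_i^-=0$.
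\end{proof}

Our estimates for the ions come from the following identity. The term $f$ is needed only in Section \ref{multi}.

\begin{lemma}\label{trunc}
Let $u,\Phi$ belong to a regular solution and fix an index $j$. Let $q\in C_tL^2$ satisfy $q-\gamma\in L^2_tX_j$ for a smooth $\gamma\ge0$, $\pa_tq\in L^2_tX_j'$, and
\begin{equation}
\langle\pa_tq,\phi\rangle+\int(u\cdot\na q)\phi+\int(D_j\na q+D_jz_jq\na\Phi+f)\cdot\na\phi=0,\qquad\phi\in X_j,\label{qeq}
\end{equation}
with $f\in L^2_tL^2$. Let $F\in C^1(\mathbb R)$ vanish on $(-\infty,\max\gamma]$, with $F''$ bounded, nonnegative and piecewise continuous. Put $G(s)=\int_0^s\sigma F''(\sigma)\,d\sigma$. Then
\begin{equation}
\frac d{dt}\int F(q)+D_j\int F''(q)|\na q|^2=-D_jz_j\int\na G(q)\cdot\na\Phi-\int F''(q)f\cdot\na q,\label{id}
\end{equation}
and
\begin{equation}
-\int\na G(q)\cdot\na\Phi=-\frac1\epsilon\int\rho\,G(q)-\int_{\pa\Omega}G(q)\,\pa_n\Phi\,dS.\label{green}
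\end{equation}
\end{lemma}

\begin{proof}
The function $F'(q)$ lies in $L^2_tX_j$, and mollification in time shows that $\langle\pa_tq,F'(q)\rangle=\frac d{dt}\int F(q)$. The transport term is $\int u\cdot\na F(q)=0$, and $qF''(q)\na q=\na G(q)$. This proves \eqref{id}. Identity \eqref{green} is Green's formula for $G(q)\in W^{1,3/2}$ and $\Phi\in H^2$.
\end{proof}

\section{Higher Order Estimates}\label{high}
In this section $m$, the valences and the sets $\Gamma_i$ are arbitrary.

\begin{prop}\label{reg}
Let $B\ge1$ and $T\le T^*$. Suppose that a regular solution of NPNS or NPS satisfies $\sum_i\|c_i(t)\|_2\le B$ on $[0,T)$.
\begin{enumerate}
\item[(i)] There is $C_B$, independent of $T,u,\nu,K$, such that for $0<t<T$
\begin{equation}
\|c_i(t)\|_\infty\le C_B(1+t^{-3/4}),\qquad \|c_i\na\Phi(t)\|_2^2\le C_B(1+t^{-1/2}).\label{force}
\end{equation}
\item[(ii)] If $\|u(0)\|_2\le B$, then $\sup_{t<T}\|u(t)\|_2+\int_J\|c_i\|_{H^1}^2\,dt\le C_B'$ for every interval $J\subset[0,T)$ of length at most $1$. Here $C_B'$ depends also on $\nu,K$, but not on $T$.
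\item[(iii)] If $\|u(t)\|_V\le B$ on $[0,T)$ and $t_0>0$, then $\|c_i\|_{H^1}$ and $\|u\|_{H^2}$ are bounded on $[t_0,T)$ in terms of $B,t_0,\nu,K$. So is $\|c_i\|_{H^2}$ if $\Gamma_i$ is a union, possibly empty, of components of $\pa\Omega$.
\end{enumerate}
In (i) and (ii) the constants depend on $D_i,z_i,\gamma_i$ only through upper bounds for $D_i$, $D_i^{-1}$, $|z_i|$ and $\|\gamma_i\|_{C^1}$.
\end{prop}

\begin{proof}
(i) For $k\ge1+\max\gamma_i$ and $w=(c_i-k)^+$, identity \eqref{id} and Young's inequality give
\begin{equation}
\frac d{dt}\|w\|_2^2+D_i\|\na w\|_2^2\le D_iz_i^2\int_{\{c_i>k\}}c_i^2|\na\Phi|^2.\label{lin}
\end{equation}
By \eqref{ell} the right side is at most $CB^2\|c_i\one_{\{c_i>k\}}\|_3^2$. Lemma \ref{dg} with $\lambda=C(B^4+1/t)$ gives the first bound. The second follows from $\|c_i\na\Phi\|_2^2\le\|c_i\|_2^{4/3}\|c_i\|_\infty^{2/3}\|\na\Phi\|_6^2$.

(ii) The energy inequality $\frac d{dt}\|u\|_2^2+\nu\|u\|_V^2\le K^2(\nu\lambda_1)^{-1}\|\rho\na\Phi\|_2^2$ and \eqref{force} bound $\|u\|_2$. Test \eqref{weak} with $c_i-\gamma_i$. The transport term equals $\int(u\cdot\na\gamma_i)(c_i-\gamma_i)$, so
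\begin{equation}
2\langle\pa_tc_i,c_i-\gamma_i\rangle+D_i\|\na c_i\|_2^2\le C\big(1+B\|u\|_2+\|c_i\na\Phi\|_2^2\big).\label{h1}
\end{equation}
The first term is $\frac d{dt}\|c_i-\gamma_i\|_2^2$, and we integrate over $J$.

(iii) In this part constants may depend on $B,t_0,\nu,K$. Put $U=(c_1,\dots,c_m,u)$, $\HH=(L^2)^m\times H$ and $\VV=X_1\times\dots\times X_m\times V$. Consider two solutions $U,U'$ on an interval where both are bounded in $(L^\infty)^m\times V$, and write $E=U-U'=(e_1,\dots,e_m,v)$. Then
\[
\langle\pa_te_i,\phi\rangle+\int(u\cdot\na e_i)\phi+D_i\int\na e_i\cdot\na\phi=\int\big(c_i'v-D_iz_i(c_i\na\Phi-c_i'\na\Phi')\big)\cdot\na\phi.
\]
The vector field on the right, and the difference of the electric forces, are bounded in $L^2$ by $C\|E\|_\HH$. For NPNS we also have $|\int(v\cdot\na u')\cdot v|\le C\|v\|_2^{1/2}\|v\|_V^{3/2}$. Testing with $E$, and then with a general element of $\VV$, we obtain
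\begin{equation}
\frac d{dt}\|E\|_\HH^2+\kappa\|E\|_\VV^2\le C\|E\|_\HH^2,\qquad \|\pa_tE\|_{\VV'}\le C\|E\|_\VV.\label{diff}
\end{equation}

Let $t_1\in[t_0,T)$ and $s=\min\{1,t_0/2\}$. By (i), inequality \eqref{diff} holds on $[t_1-s,t_1]$ for $E=(U(\cdot+h)-U)/h$ with $h>0$ small. Put $\zeta=t-t_1+s$. Since $\|E\|_\HH^2\le\|E\|_\VV\|E\|_{\VV'}$,
\[
\frac d{dt}\big(\zeta^2\|E\|_\HH^2\big)\le C\zeta\|E\|_\VV\|E\|_{\VV'}-\kappa\zeta^2\|E\|_\VV^2\le C\|E\|_{\VV'}^2.
\]
Thus $s^2\|E(t_1)\|_\HH^2\le C\int_{t_1-s}^{t_1+h}\|\pa_tU\|_{\VV'}^2\,dt$, which is bounded by (ii) and the equations. Hence $\|\pa_tU\|_\HH\le C$ a.e. on $[t_0,T)$.

Now \eqref{h1} bounds $\|c_i\|_{H^1}$. The fluid equation gives $\nu\|Au\|_2\le C+C\|u\|_V^{3/2}\|Au\|_2^{1/2}$, which bounds $u$ in $H^2\subset L^\infty$. By \eqref{np}, $\Delta c_i$ is then bounded in $L^2$. Also $c_i\na\Phi$ is bounded in $H^1$, so the Neumann datum $-z_ic_i\pa_n\Phi$ is bounded in $H^{1/2}(\pa\Omega)$. If $\Gamma_i$ is a union of components, elliptic regularity near each component bounds $\|c_i\|_{H^2}$. These bounds pass from almost every time to every time by weak lower semicontinuity.
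\end{proof}

\begin{prop}\label{fluid}
Suppose that $\sum_i\|c_i(t)\|_2\le B$ on $[0,T^*)$. For NPS, $T^*=\infty$ and $\sup_t\|u(t)\|_V<\infty$. The same holds for NPNS if $\nu\ge\nu_0$, where $\nu_0$ depends only on $\Omega$, $C_B$, $K$ and $\|u(0)\|_V$. For NPNS with any $\nu$, if $T^*<\infty$ then
\begin{equation}
u\notin L^a(0,T^*;L^b)\quad\text{whenever}\quad \frac2a+\frac3b=1,\quad 3<b\le\infty.\label{serrin}
\end{equation}
\end{prop}

\begin{proof}
These are the classical estimates \cite{cf}, with the force controlled by \eqref{force}. Testing with $Au$, we find that $y=\|u\|_V^2$ satisfies
\begin{equation}
\dot y+\nu\lambda_1y\le CK^2\nu^{-1}C_B(1+t^{-1/2})+Q.\label{ens}
\end{equation}
For NPS, $Q=0$, so $y$ is bounded and Theorem \ref{local} gives $T^*=\infty$. For NPNS we use $\|u\cdot\na u\|_2\le C\|u\|_b\|u\|_V^{1-3/b}\|Au\|_2^{3/b}$. It allows us to take $Q=C(\nu,b)\|u\|_b^a\,y$, and Gr\"onwall's inequality gives \eqref{serrin}. With $b=6$ it also allows $Q=C_0\nu^{-3}y^3$. As long as $y\le y_*=\nu^2(\lambda_1/2C_0)^{1/2}$ we then have $Q\le\nu\lambda_1y/2$, and so $y\le y(0)+CK^2C_B$ if $\nu\ge1$. For large $\nu$ this is less than $y_*$, and $y$ never reaches $y_*$.
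\end{proof}

\section{Global Regularity for Mixed Boundary Conditions (Two Species)}\label{two}
Throughout this section $m=2$, $z_1>0>z_2$, and $(c_i,\Phi,u)$ is a regular solution of NPNS or NPS on $[0,T^*)$. The roles of the two species can be exchanged by reversing the signs of $z_i,\Phi,\xi$. We set
\[
q_i=|z_i|c_i,\qquad \mu_i=D_i|z_i|,\qquad M_i=\|c_i(0)\|_1,\qquad k_0=1+\sum_i|z_i|\max\gamma_i.
\]
Then $\rho=q_1-q_2$, and $q_i$ solves \eqref{qeq} with $j=i$ and $f=0$.

\subsection{Mass Estimate}
\begin{prop}\label{mass}
For all $\Gamma_1,\Gamma_2$,
\begin{equation}
\|q_1(t)\|_1+\|q_2(t)\|_1\le C(1+M_1+M_2)e^{Ct}.\label{m1}
\end{equation}
If $\Gamma_1\ne\emptyset$ and $\Gamma_2=\emptyset$, then
\begin{equation}
\|q_1(t)\|_1\le C(1+M_2+t^{-1}).\label{m2}
\end{equation}
If $\Gamma_1=\pa\Omega$ and $\Gamma_2=\emptyset$, then
\begin{equation}
\Big\|\Big(q_1(t)-2k_0-\frac{8\epsilon}{\mu_1t}\Big)^+\Big\|_1\le3|z_2|M_2.\label{m3}
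\end{equation}
\end{prop}

\begin{proof}
For $k>0$ let $F_k$ vanish on $(-\infty,k]$ and satisfy $F_k''(s)=s^{-1}\one_{(k,2k)}(s)$. Let $\chi(s)=\min\{(s-1)^+,1\}$. The function $G$ of Lemma \ref{trunc} is $sF_k'(s)-F_k(s)=k\chi(s/k)$. We have $F_k(s)=kF_1(s/k)$, and $F_1'(s)=\log\min\{s,2\}$ for $s\ge1$. Therefore, for $s\ge0$,
\begin{equation}
\pa_kF_k(s)=-\chi(s/k),\qquad (\log2)(s-2k)^+\le F_k(s)\le s\,\chi(s/k).\label{Fk}
\end{equation}

Take first $k=k_0$. By \eqref{id}, \eqref{green}, \eqref{dn} and \eqref{flux}, we have $\frac d{dt}\int F_{k_0}(q_i)\le C(1+\|\rho\|_1)$. Summing in $i$ and using \eqref{Fk} and Gr\"onwall's inequality gives \eqref{m1}.

Now let $\Gamma_1\neq\emptyset=\Gamma_2$, so that $\|q_2\|_1=|z_2|M_2$ for all time. Let $\theta$ be the constant of Lemma \ref{rob} for $\Gamma_1$. For a $C^1$ function $k=k(t)\ge k_0$ put
\[
\chi_1=\chi(q_1/k),\qquad y=\int F_k(q_1),\qquad I=\int q_1\chi_1\ge y.
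\]
The time dependence of $k$ adds the term $\dot k\int\pa_kF_k(q_1)$ to the right side of \eqref{id}. Thus
\begin{equation}
\dot y\le-\dot k\int\chi_1+\frac{\mu_1k}\epsilon\Big(-I+\|q_2\|_1-\epsilon\int_{\pa\Omega}\chi_1\pa_n\Phi\,dS\Big).\label{y}
\end{equation}
The function $\chi_1$ takes values in $[0,1]$ and vanishes on $\Gamma_1$. Moreover $\RR\rho\le\RR q_1$ and $q_1(1-\chi_1)\le2k$. So \eqref{dn} and \eqref{flux} give
\begin{equation}
-\epsilon\int_{\pa\Omega}\chi_1\pa_n\Phi\,dS\le\tau\int_{\pa\Omega\setminus\Gamma_1}\RR q_1\,dS+C\le(1-\theta)\|q_1\|_1+C\le(1-\theta)I+Ck.\label{leak}
\end{equation}
We choose
\[
\alpha=\frac{\theta\mu_1}{2\epsilon},\qquad k(t)=k_0+\frac2{\alpha t}.
\]
Then $0\le-\dot k\le\alpha k^2/2$. Since $k\chi_1\le q_1\chi_1$, the first term on the right of \eqref{y} is at most $\alpha kI$. It follows that
\[
\dot y\le\alpha k\big(-y+C_1(M_2+k)\big)
\]
for a constant $C_1$. The function $C_1(M_2+2k)$ is a supersolution of this inequality. Also $y\le\|q_1\|_2^2/k\to0$ as $t\to0$. Hence $y\le C_1(M_2+2k)$, and \eqref{m2} follows from \eqref{Fk}.

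If $\Gamma_1=\pa\Omega$, we may take $\theta=1$, and the boundary integral in \eqref{y} vanishes. Then $\dot y\le\alpha k(2\|q_2\|_1-y)$, so $y\le2\|q_2\|_1$. Since $2/\log2<3$, this gives \eqref{m3}.
\end{proof}

\subsection{Uniform $L^2$ and $L^\infty$ Estimates}
For a constant level $k\ge k_0$ we write
\[
w_i=(q_i-k)^+,\qquad G_i=\tfrac12w_i^2+kw_i,\qquad Y_k=\sum_{i=1}^2\frac{\|w_i\|_2^2}{2\mu_i},\qquad W_k^2=\sum_{i=1}^2\|w_i\|_{H^1}^2.
\]
We let $\hat\rho=(q_1-q_2)^-$ if $\Gamma_1=\pa\Omega$, and $\hat\rho=|q_1-q_2|$ otherwise.

\begin{prop}\label{L2}
Let $k\ge k_0$ and $N\ge1$. Suppose that on a time interval $J\subset[0,T^*)$
\begin{equation}
\|w_1\|_1+\|w_2\|_1+\|\hat\rho\|_1\le N.\label{N}
\end{equation}
Then, on $J$,
\begin{equation}
\frac d{dt}Y_k+\kappa W_k^2\le CN^{27}k^{5/2}.\label{diss}
\end{equation}
If $J=[t-2/k,t]$, then
\begin{equation}
\|q_1(t)\|_\infty+\|q_2(t)\|_\infty\le CN^{18}k^{3/2}.\label{sup}
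\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1. The energy inequality.} Apply Lemma \ref{trunc} with $F(s)=\frac12((s-k)^+)^2$, divide by $\mu_i$ and sum:
\begin{equation}
\frac d{dt}Y_k+\sum_i\frac{\|\na w_i\|_2^2}{|z_i|}+\frac1\epsilon\int\rho\,(G_1-G_2)=-\int_{\pa\Omega}(G_1-G_2)\pa_n\Phi\,dS.\label{ener}
\end{equation}
Where $q_1\ge q_2$ we have $q_1-q_2\ge w_1-w_2\ge0$ and $G_1-G_2\ge\frac12(w_1-w_2)^2$. The opposite case is symmetric, so
\[
\int(q_1-q_2)(G_1-G_2)\ge\tfrac12Z^3,\qquad Z=\|w_1-w_2\|_3.
\]
Put $\beta=1+\|\RR\hat\rho\|_\infty$. In general $|\RR\rho|\le\RR|\rho|$. If $\Gamma_1=\pa\Omega$, then $G_1=0$ on $\pa\Omega$ and we need only $-\RR\rho\le\RR\rho^-$. In both cases \eqref{dn} gives
\begin{equation}
\frac d{dt}Y_k+\sum_i\frac{\|\na w_i\|_2^2}{|z_i|}+\frac{Z^3}{2\epsilon}\le C\beta\int_{\pa\Omega}(G_1+G_2)\,dS.\label{core}
\end{equation}
This holds at every level $k\ge k_0$, and $\beta$ does not depend on the level.

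\textbf{Step 2. Absorbing the boundary term.} We have $\hat\rho\le k+|w_1-w_2|$. By \eqref{N} and \eqref{agmon},
\begin{equation}
\beta\le CN^{1/2}(k+Z)^{1/2}.\label{beta}
\end{equation}
By \eqref{gn} and \eqref{N}, the gradient terms in \eqref{core} are at least $2\kappa W_k^2-CN^2$. Since $G_i\le w_i^2+k^2$, the same inequalities bound the right side of \eqref{core} by
\[
C\beta\big(N^{2/5}W_k^{8/5}+k^2\big)\le\kappa W_k^2+CN^2\beta^5+Ck^{5/2}.
\]
The power of $Z$ in $\beta^5$ is $5/2$, which is less than $3$. By \eqref{beta} and Young's inequality,
\[
CN^2\beta^5\le CN^{9/2}(k^{5/2}+Z^{5/2})\le\frac{Z^3}{2\epsilon}+CN^{27}k^{5/2}.
\]
This proves \eqref{diss}.

\textbf{Step 3. The pointwise bound.} By \eqref{gn} and \eqref{N}, $Y_k^{5/3}\le CN^{4/3}W_k^2$. A nonnegative solution of $\dot y+ay^{5/3}\le b$ is, after a time $s$, at most $(b/a)^{3/5}+(2as/3)^{-3/2}$, because this function is a supersolution that is infinite at $s=0$. Hence \eqref{diss} gives
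\begin{equation}
Y_k\le CN^{17}k^{3/2}\qquad\text{on }[t-1/k,t].\label{Yk}
\end{equation}
Write $\hat\rho=\min\{\hat\rho,k\}+(\hat\rho-k)^+$, and note that $(\hat\rho-k)^+\le|w_1-w_2|$. Applying \eqref{agmon} to each part, we find on the same interval
\[
\beta\le CN^{1/2}k^{1/2}+CN^{1/3}Y_k^{1/3}\le CN^6k^{1/2}.
\]
Now use \eqref{core} at any level $\ell\ge k$, where $G_i=\frac12(q_i^2-\ell^2)^+$. The trace inequality in $W^{1,1}$ gives
\[
C\beta\int_{\pa\Omega}G_i\,dS\le C\beta\int_{\{q_i>\ell\}}\big(q_i^2+q_i|\na q_i|\big)\le\frac{\|\na(q_i-\ell)^+\|_2^2}{2|z_i|}+C\beta^2\|q_i\one_{\{q_i>\ell\}}\|_2^2.
\]
So Lemma \ref{dg} applies to $(q_1,q_2)$ with $k_1=k$ and $\lambda=CN^{12}k\ge k$. With \eqref{Yk} it yields
\[
q_i(t)\le C\big(k+N^9k^{3/4}\cdot N^{17/2}k^{3/4}\big),
\]
which implies \eqref{sup}.
\end{proof}

\subsection{Proof of Global Regularity}
\begin{thm}\label{main}
Let $m=2$, $z_1>0>z_2$, $0\le c_i(0)\in L^2$, $u(0)\in V$ and $M_i=\|c_i(0)\|_1$. The regular solution of NPS or NPNS with boundary conditions \eqref{bc}, \eqref{robin} satisfies, for $0<t<T^*$,
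\begin{equation}
\sum_{i=1}^2\|c_i(t)\|_\infty\le
\begin{cases}
C(1+M_2)^{18}(1+t^{-3/2})&\text{if }\Gamma_1=\pa\Omega,\ \Gamma_2=\emptyset,\\
C(1+M_2+t^{-1})^{20}&\text{if }\Gamma_1\ne\emptyset,\ \Gamma_2=\emptyset,\\
C(1+M_1+M_2)^{18}(1+t^{-3/2})e^{Ct}&\text{for all }\Gamma_1,\Gamma_2,
\end{cases}\label{univ}
\end{equation}
with $C$ independent of the initial data and of $u,\nu,K$. Moreover:
\begin{enumerate}
\item[(a)] For NPS, $T^*=\infty$. For NPNS, $T^*<\infty$ implies \eqref{serrin}.
\item[(b)] Let $\Gamma_2=\emptyset$. For NPS, and for NPNS with $\nu\ge\nu_0$, the solution is global and, for every $t_0>0$,
\begin{equation}
\sup_{t\ge0}\big(\|c_i(t)\|_2+\|u(t)\|_V\big)+\sup_{t\ge t_0}\big(\|c_i(t)\|_\infty+\|c_i(t)\|_{H^1}+\|u(t)\|_{H^2}\big)<\infty.\label{unif}
\end{equation}
If $\Gamma_i$ is a union of components of $\pa\Omega$, then $H^1$ may be replaced by $H^2$. The threshold $\nu_0$ depends only on $\|c_i(0)\|_2$, $\|u(0)\|_V$ and the parameters other than $\nu$.
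\item[(c)] For every $\nu>0$, NPNS has a global weak solution that satisfies \eqref{univ} for a.e. $t>0$. This means that $u$ is a Leray-Hopf solution of \eqref{nse}, and that \eqref{weak} holds with $0\le c_i\in L^\infty_tL^2$, $c_i-\gamma_i\in L^2_tX_i$ and $\pa_tc_i\in L^{4/3}_tX_i'$ on bounded time intervals.
\end{enumerate}
\end{thm}

\begin{rem}
In the setting of \cite{lee}, compatible $H^1$ data launch a solution with $c_i\in L^\infty(0,T_0;H^1)\cap L^2(0,T_0;H^2)$ for some $T_0>0$ \cite[Theorem 1]{lee}. By uniqueness it is the solution above. For NPS, part (b) then gives
\[
\sup_{t\ge0}\Big(\|c_i(t)\|_{H^1}^2+\|u(t)\|_V^2+\int_t^{t+1}\big(\|c_i\|_{H^2}^2+\|u\|_{H^2}^2\big)\,ds\Big)<\infty.
\]
For NPNS, the hypothesis $u\in L^4(0,T;V)$ of \cite{lee} is covered by $(a,b)=(4,6)$ in \eqref{serrin}. The dependence of \eqref{univ} on $M_2$ cannot be removed, because $M_2$ is conserved when $\Gamma_2=\emptyset$. We make no claim that the exponents $18$ and $20$ are optimal.
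\end{rem}

\begin{proof}
\textbf{Step 1. Proof of \eqref{univ}.} Given $t$, let
\[
k=2k_0+\frac{16\epsilon}{\mu_1t}+\frac4t,\qquad J=[t-2/k,t]\subset[t/2,t].
\]
In the first case, $w_2\le q_2$ and $\hat\rho\le q_2$, so by \eqref{m3} condition \eqref{N} holds on $J$ with $N=1+5|z_2|M_2$. In general, the left side of \eqref{N} is at most $2(\|q_1\|_1+\|q_2\|_1)$. By \eqref{m2} we may take $N=C(1+M_2+t^{-1})$ in the second case, and by \eqref{m1} we may take $N=C(1+M_1+M_2)e^{Ct}$ in the third. Now apply \eqref{sup}.

\textbf{Step 2. Proof of (a) and (b).} Let $N=1+2\sup_{t<T^*}(\|q_1\|_1+\|q_2\|_1)$. If $N<\infty$, then \eqref{diss} with $k=k_0$ gives
\[
\sum_i\|c_i(t)\|_2^2\le C\Big(\sum_i\|c_i(0)\|_2^2+N^{27}\Big)\qquad\text{on }[0,T^*).
\]
If $T^*<\infty$, then $N<\infty$ by \eqref{m1}, and (a) follows from Proposition \ref{fluid}. If $\Gamma_2=\emptyset$, then $N\le C(1+M_1+M_2)$. This is conservation of mass when $\Gamma_1=\emptyset$. Otherwise it follows from \eqref{m1} for $t\le1$ and \eqref{m2} for $t\ge1$. The resulting $L^2$ bound does not depend on $\nu$, so Propositions \ref{fluid} and \ref{reg} give (b).

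\textbf{Step 3. Proof of (c).} Project the fluid equation and $u(0)$ onto the first $n$ eigenfunctions of $A$, leaving \eqref{weak} unchanged. The proof of Theorem \ref{local} applies to this system. So do Propositions \ref{mass}, \ref{L2} and \ref{reg}(i), which do not use the fluid equation, and Proposition \ref{reg}(ii), which uses only its energy inequality. The velocity lies in a finite dimensional space, so the solutions $(c_i^n,u^n)$ are global, and they obey \eqref{univ}.

On bounded time intervals, uniformly in $n$, the functions $c_i^n$ and $u^n$ are bounded in $L^\infty_tL^2\cap L^2_tH^1$, the products $c_i^n\na\Phi^n$ in $L^2_tL^2$, and the products $c_i^nu^n$ in $L^{4/3}_tL^2$. Hence the time derivatives are bounded in $L^{4/3}_t\VV'$. By the Aubin-Lions lemma a subsequence converges strongly in $L^2_tL^2$, which identifies the weak limits of all products. The equations, the energy inequality for $u$, and \eqref{univ} pass to the limit.
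\end{proof}

\subsection{Global Attractor}
\begin{thm}\label{att}
Let $\Gamma_1\ne\emptyset$, $\Gamma_2=\emptyset$ and $M\ge0$. The NPS semigroup on
\[
\{(c_1,c_2,u)\in L^2\times L^2\times V:\ c_i\ge0,\ \|c_2\|_1\le M\}
\]
has a compact global attractor $\mathcal A$. It has finite fractal dimension in $\HH=L^2\times L^2\times H$.
\end{thm}

\begin{proof}
By \eqref{univ}, the concentrations are bounded for $t\ge1$ in terms of $M$ alone. By \eqref{ens}, restarted at $t=1$, every bounded set of data eventually enters a fixed ball of $L^\infty\times L^\infty\times V$ and stays there. By Proposition \ref{reg}(iii) there is then an absorbing set bounded in $H^1\times H^1\times\mathcal D(A)$, whose closure is compact. A semigroup of continuous maps with a compact absorbing set has a global attractor \cite[Chapter I]{te}.

For the dimension we use the method of trajectories of M\'alek and Pra\v z\'ak \cite{mp}, which rests on the following lemma. If $\mathcal Y$ embeds compactly in $\mathcal X$, $\mathcal C\subset\mathcal X$ is bounded, and $L:\mathcal C\to\mathcal Y$ is Lipschitz for the norm of $\mathcal X$ on $\mathcal C$, with $\mathcal C\subset L\mathcal C$, then $\mathcal C$ has finite fractal dimension in $\mathcal X$.

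Take $\mathcal X=L^2(0,1;\HH)$ and $\mathcal Y=L^2(0,1;\VV)\cap H^1(0,1;\VV')$. Let $\mathcal C$ consist of the solutions on $[0,1]$ that start in $\mathcal A$, with $(\gamma_1,\gamma_2,0)$ subtracted, and let $L$ be the shift by time $1$. Invariance of $\mathcal A$ gives $L\mathcal C=\mathcal C$. For the difference $E$ of two such solutions, \eqref{diff} gives, with constants depending on $M,\nu,K$,
\[
\int_1^2\big(\|E\|_\VV^2+\|\pa_tE\|_{\VV'}^2\big)\,dt\le C\|E(1)\|_\HH^2\le C\int_0^1\|E\|_\HH^2\,dt.
\]
So the lemma applies. The second inequality also shows that evaluation at $t=1$ is Lipschitz from $\mathcal C$ onto $\mathcal A$, and Lipschitz maps do not increase fractal dimension.
\end{proof}

\section{Global Regularity for Mixed Boundary Conditions (Multiple Species)}\label{multi}
With three or more species, the cubic term in the analogue of \eqref{ener} need not have a sign. However, the estimates of Section \ref{two} are dissipative, so they tolerate small errors for all time.

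\begin{thm}\label{many}
Fix $\Omega,\epsilon,\tau,\xi,\nu,K$, the number $m\ge3$, the sets $\Gamma_1,\dots,\Gamma_m$ with $\Gamma_2=\emptyset$, and $D_1,D_2$, $z_1>0>z_2$. For every $\Lambda\ge1$ there is $\delta>0$ with the following property. Let $c_i(0)\ge0$ and $u(0)\in V$, and suppose that
\[
D_i,\ D_i^{-1},\ |z_i|,\ \|\gamma_i\|_{C^1},\ \|c_i(0)\|_2,\ \|u(0)\|_2\le\Lambda\qquad\text{for all }i.
\]
Suppose that each species $i\ge3$ is either
\begin{enumerate}
\item[(S)] similar to species $j$, for $j=1$ or $j=2$: $\ \Gamma_i=\Gamma_j$ and $|D_i-D_j|+|z_i-z_j|\le\delta$; or
\item[(D)] dilute: $\ \|c_i(0)\|_1+\max\gamma_i\le\delta$.
\end{enumerate}
Then $\sum_i\|c_i(t)\|_2$ is bounded on $[0,T^*)$. For NPS, $T^*=\infty$ and \eqref{unif} holds. For NPNS, $T^*<\infty$ implies \eqref{serrin}.
\end{thm}

\begin{proof}
In this proof $C$ and $\kappa$ depend on $\Lambda$ and the fixed quantities, but not on the numbers $B,\eta,\delta$ chosen below. Partition the species into sets $I_1\ni1$, $I_2\ni2$ and $I_0$, where those in $I_j$ are similar to species $j$ for $j=1,2$, and those in $I_0$ are dilute. We take $\delta\le\frac12\min\{|z_1|,|z_2|\}$ and put
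\[
q_j=\sum_{i\in I_j}|z_i|c_i\quad(j=1,2),\qquad r=\sum_{i\in I_0}z_ic_i.
\]
Then $\rho=q_1-q_2+r$, and $c_i\le Cq_j$ for $i\in I_j$. The function $q_j$ solves \eqref{qeq} with
\[
f=f_j=\sum_{i\in I_j}|z_i|\big((D_i-D_j)\na c_i+(D_iz_i-D_jz_j)c_i\na\Phi\big),
\]
and its values on $\Gamma_j$ are less than $k=1+m\Lambda^2$.

Assume that $\sum_i\|c_i\|_2\le B$ on $[0,T]$, where $B\ge\Lambda$. We show that if $\delta$ is small in terms of $B$, then $\sum_i\|c_i\|_2\le C_*$ on $[0,T]$, with $C_*\ge m\Lambda$ independent of $B$ and $T$. Taking $B=2C_*$, continuity in time then gives the bound on $[0,T^*)$. The other claims follow from Propositions \ref{fluid} and \ref{reg}.

\textbf{Step 1. The errors $f_j$ are small.} Let $g=\|f_1\|_2^2+\|f_2\|_2^2$. By \eqref{ell}, $g\le C\delta^2B^2\sum_i\|c_i\|_{H^1}^2$. By Proposition \ref{reg}(ii), for small $\delta$,
\begin{equation}
\int_Jg\,dt\le1\qquad\text{for all intervals }J\subset[0,T]\text{ of length at most }1.\label{g}
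\end{equation}

\textbf{Step 2. Dilute species stay dilute.} Let $0<\eta\le1/3$ and $i\in I_0$. We claim that $\|c_i\|_1\le3\eta$ on $[0,T]$ if $\delta$ is small in terms of $B$ and $\eta$. If $\Gamma_i=\emptyset$, this is conservation of mass. Otherwise we use a logarithmic estimate in the manner of Moser. Let $F'(s)=1-\delta/s$ for $s>\delta$, and $F=0$ for $s\le\delta$. Then $\frac12(s-2\delta)^+\le F(s)\le s$ for $s\ge0$. Put $y=\int F(c_i)$ and $\psi=(\log(c_i/\delta))^+\in X_i$. By \eqref{id} and Poincar\'e's inequality on $X_i$,
\[
\dot y=-D_i\delta\int\big(|\na\psi|^2+z_i\na\psi\cdot\na\Phi\big)\le D_i\delta\big(CB^2-\kappa\|\psi\|_2^2\big).
\]
Suppose $y\ge\eta$ at some time, and let $S=\{c_i>\eta/(2|\Omega|)\}$. Then $\eta/2\le\int_Sc_i\le B|S|^{1/2}$, so for small $\delta$
\[
\|\psi\|_2^2\ge\frac{\eta^2}{4B^2}\Big(\log\frac\eta{2|\Omega|\delta}\Big)^2\ge\frac{CB^2}\kappa.
\]
Thus $\dot y\le0$ a.e. where $y\ge\eta$. As $y(0)\le\delta\le\eta$, we get $y\le\eta$, and $\|c_i\|_1\le2\eta+2\delta|\Omega|\le3\eta$.

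By interpolation, \eqref{agmon} and the embedding $W^{1,3/2}\subset L^3$, it follows that
\begin{equation}
\|r\|_1+\|r\|_{3/2}+\|\RR r\|_\infty+\|\na\RR r\|_3\le C\|r\|_1^{1/3}\|r\|_2^{2/3}\le C\eta^{1/3}B^{2/3}=:\omega.\label{omega}
\end{equation}
Below we require $\omega\le\omega_0$ for a constant $\omega_0\le1$ independent of $B$. This fixes $\eta$, and then $\delta$.

\textbf{Step 3. Bounds for $q_1,q_2$.} The mass of $q_2$ is conserved, and so is that of $q_1$ if $\Gamma_1=\emptyset$. If $\Gamma_1\ne\emptyset$, we repeat \eqref{y} and \eqref{leak} with the constant level $k$. The charge $r$ adds at most $2\|r\|_1$ inside the parentheses in \eqref{y}. The term with $f_1$, combined with the diffusion term in \eqref{id}, adds at most $Cg$. So $y=\int F_k(q_1)$ satisfies $\dot y+\kappa y\le C+Cg$. By \eqref{g}, $\|q_1\|_1\le C$ in either case.

Thus \eqref{N} holds with $N\le C$, and we repeat Steps 1 and 2 of the proof of Proposition \ref{L2}. The new terms are at most
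\[
\frac1\epsilon\int|r|(G_1+G_2)+\frac\tau\epsilon\|\RR r\|_\infty\int_{\pa\Omega}(G_1+G_2)\,dS+Cg^{1/2}W_k\le C\omega(W_k^2+1)+Cg^{1/2}W_k.
\]
If $\omega_0$ is small, we obtain $\frac d{dt}Y_k+\kappa W_k^2\le C+Cg$. By \eqref{g}, $\|q_1\|_2+\|q_2\|_2\le C$.

\textbf{Step 4. Bounds for the dilute species.} By Step 3 and \eqref{omega}, $\na\Phi$ is the sum of a field bounded by $C$ in $L^6$ and a field bounded by $C\omega$ in $L^3$. For $i\in I_0$ and $w=(c_i-k)^+$, inequality \eqref{lin} gives
\[
\frac d{dt}\|w\|_2^2+D_i\|\na w\|_2^2\le C\big(1+\|w\|_3^2+\omega^2\|w\|_{H^1}^2\big).
\]
Since $\|w\|_1\le1$, \eqref{gn} gives $\|w\|_3^2\le C\|w\|_{H^1}^{8/5}$ and $\|w\|_{H^1}\le C(\|\na w\|_2+1)$. If $\omega_0$ is small, then $\frac d{dt}\|w\|_2^2+\kappa\|w\|_2^2\le C$, so $\|c_i\|_2\le C$. Together with Step 3 this provides $C_*$.
\end{proof}

\section{Global Regularity for a Dirichlet Potential (Small Blocked Mass)}\label{dir}
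We now replace the Robin condition by $\Phi=\xi$ on $\pa\Omega$. Then $\Phi=\Phi_0+\epsilon^{-1}\RR_D\rho$, where $\RR_D$ is the inverse of $-\Delta$ with zero boundary values and $\Phi_0$ is the harmonic extension of $\xi$. Estimate \eqref{ell} still holds. So do Theorem \ref{local}, Lemma \ref{trunc} and the results of Section \ref{high}, none of which uses \eqref{dn}. The voltage $\xi$ and the function $\gamma_1$ remain arbitrary.

\begin{thm}
Let $m=2$, $z_1>0>z_2$, $\Gamma_1=\pa\Omega$, $\Gamma_2=\emptyset$, and $\Phi=\xi$ on $\pa\Omega$. There is $\delta>0$, independent of the initial data and of $\nu,K$, with the following property. If $0\le c_i(0)\in L^2$, $u(0)\in V$ and
\[
\|c_2(0)\|_1\big(1+\|c_1(0)\|_2^2+\|c_2(0)\|_2^2\big)\le\delta,
\]
then the solution of NPS is global and satisfies \eqref{unif}, with $H^2$ in place of $H^1$. For NPNS, $T^*<\infty$ implies \eqref{serrin}.
\end{thm}

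\begin{proof}
We take $\delta\le1$ and use the notation of Section \ref{two} with $k=k_0$. Identity \eqref{ener} holds, its cubic term is nonnegative, and its right side is $\int_{\pa\Omega}G_2\pa_n\Phi\,dS$. The maximum principle gives $\pa_n\RR_Dq_1\le0$, so
\[
\pa_n\Phi\le C+\epsilon^{-1}|\pa_n\RR_Dq_2|.
\]
The trace embeddings $W^{1,3/2}(\Omega)\subset L^2(\pa\Omega)$ and $H^1(\Omega)\subset L^4(\pa\Omega)$ give
\[
\|\pa_n\RR_Dq_2\|_{L^2(\pa\Omega)}\le C\|q_2\|_{3/2},\qquad\|G_2\|_{L^2(\pa\Omega)}\le C(W_k^2+1).
\]
Since $w_1\in H_0^1$ and $\|w_2\|_1\le C$, Poincar\'e's inequality and \eqref{gn} yield
\[
\frac d{dt}Y_k+2\kappa W_k^2\le C(1+W_k^{8/5})+C_2\|q_2\|_{3/2}(W_k^2+1)
\]
for a constant $C_2$. As long as $C_2\|q_2\|_{3/2}\le\kappa$, it follows that $Y_k\le Y_k(0)+C$, and therefore
\[
\|q_2\|_{3/2}^3\le\|q_2\|_1\|q_2\|_2^2\le C\delta.
\]
The last bound also holds at $t=0$. For small $\delta$ it gives $C_2\|q_2\|_{3/2}\le\kappa/2$, so by continuity the condition holds on $[0,T^*)$. The concentrations are then bounded in $L^2$, and Propositions \ref{fluid} and \ref{reg} apply.
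\end{proof}

\appendix
\section{Estimates for the Robin Problem}
\begin{lemma}\label{rob}
For $f\in L^2$,
\begin{equation}
\|\RR f\|_\infty\le C\|f\|_1^{1/3}\|f\|_2^{2/3}\le C\|f\|_1^{1/2}\|f\|_3^{1/2}.\label{agmon}
\end{equation}
For each nonempty relatively open $\Gamma\subset\pa\Omega$ there is $\theta\in(0,1]$ such that, for all $0\le f\in L^2$,
\begin{equation}
\tau\int_{\pa\Omega}\RR f\,dS=\int f,\qquad \tau\int_\Gamma\RR f\,dS\ge\theta\int f.\label{flux}
\end{equation}
\end{lemma}

\begin{proof}
Let $v=\RR f$. The identity $\|\na v\|_2^2+\tau\|v\|_{L^2(\pa\Omega)}^2=\int fv$ gives $\|v\|_{H^1}^2\le C\|f\|_1\|v\|_\infty$. By Agmon's inequality,
\[
\|v\|_\infty^2\le C\|v\|_{H^1}\|v\|_{H^2}\le C\|f\|_1^{1/2}\|v\|_\infty^{1/2}\|f\|_2.
\]
This is the first inequality in \eqref{agmon}. The second follows from $\|f\|_2\le\|f\|_1^{1/4}\|f\|_3^{3/4}$.

The equality in \eqref{flux} is the divergence theorem. Choose a smooth $\zeta\not\equiv0$ on $\pa\Omega$ with $0\le\zeta\le\one_\Gamma$. Let $h$ be the smooth harmonic function with $\pa_nh+\tau h=\tau\zeta$, and put $\theta=\min_{\bar\Omega}h$. If $h$ is constant, then $h=\zeta$ and $\theta>0$. Otherwise the minimum is attained at a boundary point, where $\pa_nh<0$ by Hopf's lemma. There $h>\zeta\ge0$, so again $\theta>0$. Since $v\ge0$, Green's formula gives
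\[
\theta\int f\le\int fh=\tau\int_{\pa\Omega}\zeta v\,dS\le\tau\int_\Gamma v\,dS.
\]
Comparison with the equality in \eqref{flux} shows that $\theta\le1$.
\end{proof}

\section{De Giorgi Iteration}
The following is the standard De Giorgi argument (see \cite{lsu}). We include it because we need the dependence on $\lambda$.

\begin{lemma}\label{dg}
Let $\lambda\ge1$, $J=[T-1/\lambda,T]$, and let $k_1,\kappa,a_1,\dots,a_l$ be positive. For $v_1,\dots,v_l\in C(J;L^2)\cap L^2(J;H^1)$ put
\[
Y_k=\sum_ja_j\|(v_j-k)^+\|_2^2,\qquad W_k^2=\sum_j\|(v_j-k)^+\|_{H^1}^2.
\]
Suppose that for every $k\ge k_1$ the function $Y_k$ is absolutely continuous on $J$ and
\[
\frac d{dt}Y_k+\kappa W_k^2\le\sum_j\Big(\lambda\|v_j\one_{\{v_j>k\}}\|_2^2+\lambda^{1/2}\|v_j\one_{\{v_j>k\}}\|_3^2\Big).
\]
Then $v_j(T)\le C\big(k_1+\lambda^{3/4}\sup_JY_{k_1}^{1/2}\big)$ a.e., where $C$ depends only on $\Omega,\kappa,l$ and the $a_j$.
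\end{lemma}

\begin{proof}
Let $S_k=\sum_j|\{v_j>k\}|$. Writing $v_j\one_{\{v_j>k\}}=(v_j-k)^++k\one_{\{v_j>k\}}$ and using \eqref{gn}, we get
\begin{equation}
\frac d{dt}Y_k+\frac\kappa2W_k^2\le C\lambda Y_k+Ck^2\big(\lambda S_k+\lambda^{1/2}S_k^{2/3}\big).\label{dg1}
\end{equation}
For $L\ge2k_1$ and $n\ge0$ let $\ell_n=L(2-2^{-n})$, $J_n=[T-2^{-n}/\lambda,T]$, and
\[
x_n=\frac{\lambda^{3/2}}{L^2}\Big(\sup_{J_n}Y_{\ell_n}+\int_{J_n}W_{\ell_n}^2\,dt\Big),\qquad \bar x=\frac{\lambda^{3/2}}{L^2}\sup_JY_{k_1}.
\]
Chebyshev's inequality gives $\lambda^{3/2}S_L\le C\bar x$. Integrating \eqref{dg1} over $J$ with $k=L$, we find $x_0\le C(\bar x+\bar x^{2/3})$.

Let $S=S_{\ell_{n+1}}$. On $J_n$, the inequalities of Chebyshev, Sobolev and H\"older give
\[
\lambda^{3/2}S\le C4^nx_n,\qquad L^2S^{1/3}\le C4^nW_{\ell_n}^2,\qquad Y_{\ell_{n+1}}\le CS^{2/3}W_{\ell_n}^2.
\]
Take $k=\ell_{n+1}$ in \eqref{dg1}. Multiply by the function of time that vanishes at the left end of $J_n$, increases with slope $2^{n+1}\lambda$, and equals $1$ on $J_{n+1}$. Integration gives
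\[
x_{n+1}\le C4^nx_n\sup_{J_n}\big(\lambda S^{2/3}+\lambda^{1/2}S^{1/3}\big)\le C_316^nx_n\big(x_n^{2/3}+x_n^{1/3}\big).
\]
Fix $x_*\in(0,1]$ with $2C_3x_*^{1/3}\le16^{-3}$. If $x_0\le x_*$, then by induction $x_n\le16^{-3n}x_*$, and so $Y_{2L}(T)=0$. The condition $x_0\le x_*$ holds for $L=2k_1+C\lambda^{3/4}\sup_JY_{k_1}^{1/2}$ with $C$ large.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ag} E. Abdo, C. Ghazale, On a multispecies electrodiffusion model in higher-dimensional porous media, arXiv:2609.14659.
\bibitem{bfpr} D. Bothe, A. Fischer, M. Pierre, G. Rolland, Global existence for diffusion-electromigration systems in space dimension three and higher, arXiv:1311.1652.
\bibitem{bfs} D. Bothe, A. Fischer, J. Saal, Global well-posedness and stability of electrokinetic flows, SIAM J. Math. Anal. 46 (2014), 1263--1316.
\bibitem{cp} G. Cavalleri, L. Plato, Optimal control for an anisotropic Stokes-Nernst-Planck-Poisson system, arXiv:2611.16615.
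\bibitem{cf} P. Constantin, C. Foias, Navier-Stokes Equations, University of Chicago Press, 1988.
\bibitem{ci} P. Constantin, M. Ignatova, On the Nernst-Planck-Navier-Stokes system, Arch. Ration. Mech. Anal. 232 (2019), 1379--1428.
\bibitem{cil} P. Constantin, M. Ignatova, F.-N. Lee, Nernst-Planck-Navier-Stokes systems far from equilibrium, Arch. Ration. Mech. Anal. 240 (2021), 1147--1168.
\bibitem{near} P. Constantin, M. Ignatova, F.-N. Lee, Nernst-Planck-Navier-Stokes systems near equilibrium, arXiv:2008.10440.
\bibitem{fi} W. Fang, K. Ito, Global solutions of the time-dependent drift-diffusion semiconductor equations, J. Differential Equations 123 (1995), 523--566; Asymptotic behavior of the drift-diffusion semiconductor equations, ibid., 567--587.
\bibitem{fs} A. Fischer, J. Saal, Global weak solutions in three space dimensions for electrokinetic flow processes, J. Evol. Equ. 17 (2017), 309--333.
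\bibitem{gg} H. Gajewski, K. Gr\"oger, On the basic equations for carrier transport in semiconductors, J. Math. Anal. Appl. 113 (1986), 12--35.
\bibitem{gr} P. Grisvard, Elliptic Problems in Nonsmooth Domains, Pitman, 1985.
\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva, Linear and Quasilinear Equations of Parabolic Type, American Mathematical Society, 1968.
\bibitem{lee} F.-N. Lee, Global regularity for Nernst-Planck-Navier-Stokes systems with mixed boundary conditions, arXiv:2106.01569.
\bibitem{lee2} F.-N. Lee, Long time dynamics of nonequilibrium electroconvection, arXiv:2301.02088.
\bibitem{mp} J. M\'alek, D. Pra\v z\'ak, Large time behavior via the method of $\ell$-trajectories, J. Differential Equations 181 (2002), 243--279.
\bibitem{rz} I. Rubinstein, B. Zaltzman, Electro-osmotically induced convection at a permselective membrane, Phys. Rev. E 62 (2000), 2238--2251.
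\bibitem{te} R. Temam, Infinite-Dimensional Dynamical Systems in Mechanics and Physics, 2nd ed., Springer, 1997.
\end{thebibliography}

\end{document}
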